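\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\newcommand{\hCh}{\widehat{\Ch}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathsf{p}}

\title[Jack characters and chirality]{Jack characters, chirality, and the exact range of the orientability generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

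\begin{document}

\begin{abstract}
Dołęga, Féray and Śniady gave each non-oriented map a weight by erasing its edges in a random order. They asked whether the resulting \emph{orientability generating series} equals the Jack character. We find all Young diagrams for which it does. Unless the Jack parameter is $2$ or $\frac12$, they are exactly the diagrams that become a rectangle when the first row, or the first column, is deleted. In particular, the conjecture that the formula holds for all unions of two rectangles is false. It holds for characters indexed by partitions of size at most $9$ and fails at size $10$, where we give the error in closed form. The error comes from closed walks that differ from their own reversal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack polynomials and Jack characters}
Jack polynomials $J^{(\alpha)}_\lambda$ deform the Schur functions by a parameter $\alpha>0$. At $\alpha=1$ their coefficients in the power-sum basis are, up to normalization, the irreducible characters of the symmetric groups. Lassalle \cite{Las08,Las09} studied these coefficients for general $\alpha$ as functions of the Young diagram $\lambda$. The resulting functions $\Ch^{(\alpha)}_\pi$, indexed by partitions $\pi$, are the \emph{Jack characters}. Throughout the paper
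\[ \gamma=\frac{1-\alpha}{\sqrt\alpha}. \]

\subsection{Stanley formulas}
Let $G$ be a graph with black vertices $\V_\bullet$ and white vertices $\V_\circ$, in which each edge joins the two colors. Let $N_G(\lambda)$ count the ways to send black vertices to rows and white vertices to columns of $\lambda$ so that the row and the column of any two adjacent vertices cross inside $\lambda$. Put
\[ N^{(\alpha)}_G=\alpha^{(|\V_\circ|-|\V_\bullet|)/2}\,N_G. \]
A formula conjectured by Stanley and proved by Féray \cite{Fer10,FS11a} reads
\begin{equation}\label{eq:stanley}
\Ch^{(1)}_\pi=(-1)^{\ell(\pi)}\sum_{M}(-1)^{|\V_\bullet(M)|}\,N_M,
\end{equation}
where $M$ runs over the \emph{oriented} maps of face-type $\pi$. For $\alpha\in\{2,\frac12\}$ there is a similar sum over all maps, orientable or not \cite{FS11b}.

\subsection{The orientability generating series}
Dołęga, Féray and Śniady \cite{DFS14} proposed a single formula for all $\alpha$. They erase the edges of a map $M$ in a uniformly random order. Each erased edge contributes $1$, $\gamma$ or $\frac12$, according to how it meets the faces at that moment (see Section~\ref{sec:maps}). The mean of the product is denoted by $\mon_M$, and
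\begin{equation}\label{eq:ogs}
\hCh^{(\alpha)}_\pi=(-1)^{\ell(\pi)}\sum_M(-1)^{|\V_\bullet(M)|}\,\mon_M\,N^{(\alpha)}_M,
\end{equation}
where $M$ runs over all maps of face-type $\pi$. They asked when
\begin{equation}\label{eq:question}
\hCh^{(\alpha)}_\pi(\lambda)=\Ch^{(\alpha)}_\pi(\lambda).
\end{equation}

They proved \eqref{eq:question} for rectangular $\lambda$, and for $\alpha\in\{2,\frac12\}$. By computer they found that it fails for $\pi=(9)$ on diagrams with three distinct row lengths. On numerical evidence they conjectured that it always holds for diagrams with at most two distinct row lengths \cite[Conjecture~1.6]{DFS14}. Later, Czyżewska-Jankowska and Śniady \cite{CS17} showed that the two sides have the same top-degree part when $\pi$ has one part.

\subsection{The main result}
We call $\lambda$ a \emph{near-rectangle} if deleting its first row, or deleting its first column, leaves a (possibly empty) rectangle. Rectangles and hooks are examples.

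\begin{theorem}\label{thm:main}
Let $\alpha>0$ and let $\lambda$ be a Young diagram. Equality \eqref{eq:question} holds for all partitions $\pi$ if and only if $\alpha\in\{2,\frac12\}$ or $\lambda$ is a near-rectangle.
\end{theorem}

Two parts of this statement are new: the equality for near-rectangles, and its failure for all other diagrams with two distinct row lengths. Both are proved here without a computer. For three or more distinct row lengths we quote the computer calculation of \cite{DFS14}.

\subsection{Diagrams made of two rectangles}
We write $(q_1^{p_1},q_2^{p_2})$, with $q_1\geq q_2$, for the diagram with $p_1$ rows of length $q_1$ and $p_2$ rows of length $q_2$.

\begin{theorem}\label{thm:two}
Let $\lambda=(q_1^{p_1},q_2^{p_2})$. Let $\pi\neq(10)$ be a partition with $|\pi|\leq 10$. Then
\begin{multline*}
\hCh^{(\alpha)}_\pi(\lambda)-\Ch^{(\alpha)}_\pi(\lambda)
=c_\pi\,(1-2\gamma^2)\;p_1p_2q_2(q_1-q_2)\\
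\times(p_1-1)(q_2-1)\Big(1+\frac{p_1}{\alpha}\Big)(1+\alpha q_2),
\end{multline*}
where $c_{(6,4)}=\frac4{15}$, $c_{(5,5)}=-\frac59$, and $c_\pi=0$ otherwise.
\end{theorem}

Thus the two-rectangle conjecture is false, and its smallest counterexamples have ten edges.

\begin{example}
Take $\alpha=1$ and $\lambda=(3,3,2)$. This diagram has only eight boxes, so $\Ch^{(1)}_{(5,5)}(\lambda)=0$. On the other hand $\hCh^{(1)}_{(5,5)}(\lambda)=-20$.
\end{example}

\subsection{Chirality}
A diagram made of two rectangles has two kinds of rows and two kinds of columns, and their incidence graph is a path with four vertices. The faces of an embedded map become closed walks on this path. The weight $\mon_M$ cannot tell a closed walk from its reversal, whereas formula \eqref{eq:stanley} can. A walk that differs from its reversal is called \emph{chiral}.

The shortest chiral walk has eight steps. An error needs two such walks, which use eight edges, and two further edges to create them. This explains the number ten.

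If the first column is the only column of its kind, the order in which a walk makes its excursions from that column ceases to matter, and so does chirality. This is the familiar rank-one mechanism of $\beta$-ensembles (compare \cite{FR05}), and it explains the near-rectangles.

\subsection{Links with other problems}
\subsubsection{Other orders of removal}
Weights defined by erasing edges go back to La Croix \cite{LaC09} and were developed by Chapuy and Dołęga \cite{CD22}. Ben Dali and Dołęga \cite{BD23} proved a formula for Jack characters that is valid on every diagram. In their formula the order of removal depends on the embedding. Theorem~\ref{thm:main} shows exactly how far one gets with the uniformly random order, which ignores the embedding.

\subsubsection{The conjectures of Goulden--Jackson and of Hanlon}
The central open problems relating Jack polynomials to maps are the $b$-Conjecture and the Matching-Jack conjecture \cite{GJ96} (see \cite{Moz26,Thi26} for recent progress), and Hanlon's conjecture \cite{Han88}. We do not settle any of them.

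\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects definitions and the results we quote. In Section~\ref{sec:operator} we turn the removal of edges into an operator on closed walks. Section~\ref{sec:near} treats near-rectangles. In Section~\ref{sec:chiral} we compute the error at $\alpha=1$, and in Section~\ref{sec:proofs} we extend it to all $\alpha$ by a divisibility argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jack characters}
We follow the notation of \cite{Mac95}, but write $\p_k$ for the power sums. Expand $J^{(\alpha)}_\lambda=\sum_\rho\theta^{(\alpha)}_\rho(\lambda)\,\p_\rho$. For $|\lambda|\geq|\pi|$ put
\[
\Ch^{(\alpha)}_\pi(\lambda)=\alpha^{-\frac{|\pi|-\ell(\pi)}2}\binom{|\lambda|-|\pi|+m_1(\pi)}{m_1(\pi)}\,z_\pi\,\theta^{(\alpha)}_{\pi\cup1^{|\lambda|-|\pi|}}(\lambda),
\]
and put $\Ch^{(\alpha)}_\pi(\lambda)=0$ otherwise. We often omit the superscript $(\alpha)$.

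\subsection{Maps and their weights}\label{sec:maps}
Fix polygons with $2\pi_1,2\pi_2,\dots$ sides, whose corners are alternately black and white. A \emph{map of face-type $\pi$} is a pairing of all the sides. Paired sides are glued, black end to black end, and form an edge. For \eqref{eq:stanley} one fixes an orientation of each polygon, and allows only pairs made of a side directed from black to white and a side directed from white to black.

We read a polygon as a cyclic word of directed sides, and denote reversal by a bar. Both sides of the edge to be removed are called $e$. There are three cases:
\begin{equation}\label{eq:removal}
\begin{array}{lll}
\emph{straight}: & (e\,A\,\bar e\,B)\ \longmapsto\ (A),\,(B), & \text{weight } 1;\\[2pt]
\emph{twisted}: & (e\,A\,e\,B)\ \longmapsto\ (A\,\bar B), & \text{weight } \gamma;\\[2pt]
\emph{interface}: & (e\,A),\,(e\,B)\ \longmapsto\ (A\,\bar B), & \text{weight } \frac12.
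\end{array}
\end{equation}
In the first case $A$ or $B$ may be empty. Such a \emph{trivial polygon} is a vertex that has just lost its last edge.

After several removals, the nontrivial polygons are the boundary components of the partially glued surface, and the trivial ones are its interior vertices. So the result does not depend on the order of the removals, although the weights may. The quantity $\mon_M$ is the product of the weights, averaged over all orders of the edges of $M$.

\subsection{Results that we quote}\label{sec:quoted}
\begin{itemize}
\item[(Q1)] Equality \eqref{eq:question} holds if $\lambda$ is a rectangle, and also if $\alpha\in\{2,\frac12\}$ \cite[Theorems 4.1 and 5.1]{DFS14}.
\item[(Q2)] The weight $\mon_M$ is a polynomial in $\gamma$ with the parity of the Euler characteristic $\chi(M)$. If $M$ is connected, its degree is at most $2-\chi(M)$ \cite[Lemma 3.7]{DFS14}.
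\item[(Q3)] For $\lambda=(q_1^{p_1},q_2^{p_2},\dots)$ one has \cite[Eq.~(7.1)]{DFS14}
\[
\hCh_{(9)}(\lambda)-\Ch_{(9)}(\lambda)=\tfrac{41}{70}(2\gamma^2-1)\sum_{i<j<k}p_ip_jp_k(q_k-q_j)(q_i-q_j)q_k.
\]
\item[(Q4)] Define the \emph{cumulants} $\kappa_\pi$ by $\Ch_\pi=\sum\prod_S\kappa_{\pi|_S}$, where the sum runs over the set-partitions of the parts of $\pi$ and the product over their blocks $S$. Then $\kappa_\pi$ is a polynomial in $\gamma$ and the free cumulants $R_2,R_3,\dots$ of the diagram. With $\deg\gamma=1$ and $\deg R_k=k$, its degree is at most $|\pi|-\ell(\pi)+2$. This is Śniady's approximate factorization property \cite{Sni19}. Here $R_k=-\sum_T(-1)^{|\V_\bullet(T)|}N^{(\alpha)}_T$, summed over the bicolored planted plane trees with $k$ vertices.
\end{itemize}

We also use the duality \cite[VI, (10.30)]{Mac95}
\begin{equation}\label{eq:duality}
\Ch^{(\alpha)}_\pi(\lambda)=(-1)^{|\pi|-\ell(\pi)}\Ch^{(1/\alpha)}_\pi(\lambda').
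\end{equation}
The series $\hCh$ satisfies the same identity. To see this, exchange the two colors in \eqref{eq:ogs}, note that $\alpha\mapsto1/\alpha$ changes $\gamma$ into $-\gamma$, and use the parity statement in (Q2) with $\chi(M)=|\V(M)|-|\pi|+\ell(\pi)$.

\subsection{Adding a column}
Put $\tau=1/\alpha$ and take $N$ variables $w_1,\dots,w_N$. The Dunkl operators
\[ D_c=\frac{\partial}{\partial w_c}+\tau\sum_{a\neq c}\frac{1-s_{ac}}{w_c-w_a}, \]
where $s_{ac}$ exchanges $w_a$ and $w_c$, commute. The bilinear form $[f,h]=f(D)h\,|_{w=0}$ is symmetric, so multiplication by $w_c$ is adjoint to $D_c$ \cite{Dun91}.

Let $P_\mu$ and $Q_\mu$ be the usual dual bases of Jack polynomials. For $\ell(\lambda)\leq N$ and $f$ symmetric, put
\[ \E_\lambda f=\left[f,\ \frac{P_\lambda(1+w_1,\dots,1+w_N)}{P_\lambda(1,\dots,1)}\right]. \]

\begin{lemma}\label{lem:column}
We have $\Ch_\pi(\lambda)=\alpha^{(|\pi|-\ell(\pi))/2}\,\E_\lambda\p_\pi$. If $\lambda$ is obtained from $\mu$ by adding a first column of height $N$, then
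\[ \E_\lambda f=\E_\mu\Big(\prod_c(1+D_c)\,f\Big). \]
\end{lemma}

\begin{proof}
Write $(t)_\mu=\prod_{(i,j)\in\mu}(t+j-1-\tau(i-1))$. The binomial formula \cite{OO97} states that
\[ \frac{P_\lambda(1+w)}{P_\lambda(1)}=\sum_\mu P^*_\mu(\lambda)\,\frac{Q_\mu(w)}{(N\tau)_\mu}, \]
where $P^*_\mu$ are the shifted Jack polynomials. Moreover $[P_\mu,Q_\rho]=\delta_{\mu\rho}(N\tau)_\mu$ \cite{BF98}. Hence $\E_\lambda P_\mu=P^*_\mu(\lambda)$; both sides vanish if $\ell(\mu)>N$. By \cite[Proposition~2]{Las08}, the linear map $P_\mu\mapsto P^*_\mu$ sends $\p_\pi$ to $\alpha^{-(|\pi|-\ell(\pi))/2}\Ch_\pi$. This proves the first claim.

The second follows from $P_\lambda=w_1\cdots w_NP_\mu$ by adjunction.
\end{proof}

Take further variables $g_1,\dots,g_N$, and define polynomials $t_k(w,g)$ by
\begin{equation}\label{eq:tk}
\sum_{k\geq1}t_k\frac{z^k}k=\sum_{k\geq1}\p_k(w)\frac{z^k}k+\alpha\log\Big(1-\sum_a\frac{zg_a}{1-zw_a}\Big).
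\end{equation}
As usual $t_\pi=t_{\pi_1}t_{\pi_2}\cdots$.

\begin{lemma}\label{lem:dunkl}
For every partition $\pi$,
\[ \prod_c(1+D_c)\,\p_\pi(w)=\prod_c\Big(1-\tau\frac{\partial}{\partial g_c}\Big)\,t_\pi\,\Big|_{g=0}. \]
\end{lemma}

\begin{proof}
Both sides extend linearly to all symmetric functions. So it suffices to test them on the series $\Pi=\exp\big(\tau\sum_{i=1}^r\sum_k\p_kz_i^k/k\big)$, whose coefficients span this space as $r$ varies.

Put $v_{ia}=z_i/(1-z_iw_a)$. For $S\subseteq\{1,\dots,N\}$ put
\[ \per_S=\sum_{\phi}\prod_{a\in S}v_{\phi(a)a}, \]
summed over the injections $\phi\colon S\to\{1,\dots,r\}$. Substituting $t_k$ for $\p_k$ turns $\Pi$ into $\Pi(w)\prod_i(1-\sum_ag_av_{ia})$. The right-hand side is therefore $\Pi(w)\sum_S\tau^{|S|}\per_S$.

Now let $c\notin S$. The series $\Pi(w)$ is symmetric, and
\[ \frac{\partial\Pi}{\partial w_c}=\tau\,\Pi\sum_iv_{ic},\qquad \frac{v_{ia}-v_{ic}}{w_c-w_a}=-v_{ia}v_{ic}. \]
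It follows that
\[
D_c(\Pi\per_S)=\tau\,\Pi\sum_\phi\prod_{a\in S}v_{\phi(a)a}\Big(\sum_iv_{ic}-\sum_{a\in S}v_{\phi(a)c}\Big)=\tau\,\Pi\per_{S\cup\{c\}}.
\]
By induction $\big(\prod_{c\in S}D_c\big)\Pi=\tau^{|S|}\Pi\per_S$. Summing over $S$ finishes the proof.
\end{proof}

\section{Removal of edges as an operator on closed walks}\label{sec:operator}

\subsection{The path of types}
Let $\lambda=(q_1^{p_1},q_2^{p_2})$. We give type $2$ to the first $p_1$ rows and type $0$ to the other rows. We give type $1$ to the first $q_2$ columns and type $3$ to the other columns. A row and a column cross inside $\lambda$ exactly when their types are adjacent on the path
\[ \Gamma:\qquad 0\ \text{---}\ 1\ \text{---}\ 2\ \text{---}\ 3. \]
Put
\begin{equation}\label{eq:n}
n_0=-\frac{p_2}{\sqrt\alpha},\quad n_1=\sqrt\alpha\,q_2,\quad n_2=-\frac{p_1}{\sqrt\alpha},\quad n_3=\sqrt\alpha\,(q_1-q_2).
\end{equation}
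Then
\begin{equation}\label{eq:hom}
(-1)^{|\V_\bullet(G)|}N^{(\alpha)}_G(\lambda)=\sum_{\phi}\prod_{v\in\V(G)}n_{\phi(v)},
\end{equation}
where $\phi\colon G\to\Gamma$ runs over the graph homomorphisms that send black vertices to even types.

By \eqref{eq:hom}, (Q2) and (Q4), both $\hCh_\pi(\lambda)$ and $\Ch_\pi(\lambda)$ are polynomials in $n_0,\dots,n_3,\gamma$. We treat these five quantities as indeterminates whenever convenient.

\subsection{The operator}
Let $\A$ be the polynomial algebra over $\Q[n_0,\dots,n_3,\gamma]$ with one generator $[W]$ for each closed walk $W$ of positive length on $\Gamma$, taken up to rotation and reversal. For the trivial walk at the vertex $i$ we put $[W]=n_i$. A monomial of $\A$ is thus a collection of polygons whose sides lie over edges of $\Gamma$.

For an edge $f$ of $\Gamma$ we define a linear operator $\LL_f$ on $\A$. On a monomial, it sums over all unordered pairs of sides lying over $f$, removes the pair as in \eqref{eq:removal}, and multiplies by the weight. Put
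\[ \LL=\LL_{01}+\LL_{12}+\LL_{23},\qquad \E=\varepsilon\circ\exp\LL, \]
where $\varepsilon$ takes the constant term. The operator $\LL$ lowers the total length by $2$, so the exponential is a finite sum on each element.

Let $T_k$ be the sum of $[W]$ over all closed walks of length $2k$ that start at an even vertex. Put $T_\pi=T_{\pi_1}T_{\pi_2}\cdots$. Write $u_k=[W]$ for the closed walk of length $2k$ that uses only the edge $23$.

\begin{lemma}\label{lem:heat}
We have $\hCh_\pi(\lambda)=(-1)^{\ell(\pi)}\,\E\,T_\pi$. Likewise, $(-1)^{\ell(\rho)}\,\E\,u_\rho$ is the value of $\hCh_\rho$ on the rectangle with $p_1$ rows and $q_1-q_2$ columns.
\end{lemma}

\begin{proof}
A term of $\LL^{|\pi|}T_\pi$ is given by three data: a labeling of the corners of the polygons by types, a pairing of sides lying over equal edges of $\Gamma$, and an order on the pairs. These amount to a map $M$, a homomorphism $\phi$ as in \eqref{eq:hom}, and an order on the edges of $M$. Each vertex $v$ appears exactly once as a trivial polygon, and then contributes $n_{\phi(v)}$. Division by $|\pi|!$ gives \eqref{eq:ogs}.

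The second claim is the same statement with $\Gamma$ replaced by its edge $23$.
\end{proof}

\subsection{When the order of removal does not matter}
Two disjoint pairs of sides \emph{cross} if all four sides lie on one polygon and the two pairs alternate around it.

\begin{lemma}\label{lem:cross}
If two disjoint pairs of sides do not cross, then the product of their two weights is the same for both orders of removal.
\end{lemma}

\begin{proof}
Count the polygons, including the trivial ones. A straight, twisted or interface removal changes this number by $1$, $0$ or $-1$ respectively. The total change after two removals does not depend on the order. It determines the product of the weights, except when it is $0$. In that case the product is $\gamma^2$ if both removals are twisted, and $\frac12$ otherwise.

Removing a twisted pair reverses one of the two arcs between its sides. This does not change the kind of a pair that does not cross it. So if both removals are twisted in one order, they are also both twisted in the other.
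\end{proof}

\section{Near-rectangles}\label{sec:near}

The goal of this section is the following result.

\begin{theorem}\label{thm:near}
If $\lambda$ is a near-rectangle, then \eqref{eq:question} holds for all $\pi$ and all $\alpha>0$.
\end{theorem}

By (Q1) and duality we may assume that $\lambda=(q_1^{p_1},1^{p_2})$ with $p_1\geq1$ and $q_1\geq2$. We give the parameters their real values \eqref{eq:n} and put $\nu=\sqrt\alpha$. Then
\begin{equation}\label{eq:nu}
n_1=\nu,\qquad \nu+\gamma=\frac1\nu.
\end{equation}

\subsection{Excursions}
An \emph{excursion} is a walk of positive length from the vertex $1$ to itself that does not visit $1$ in between. The excursions are
\[ x=(1,0,1)\qquad\text{and}\qquad m_k=(1,2,\underbrace{3,2,\dots,3,2}_{k\text{ visits to }3},1),\quad k\geq0. \]
Each of them is a palindrome.

Treat the excursions as commuting variables, and let
\[ \B=\R[x,m_0,m_1,\dots,u_1,u_2,\dots]. \]
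Define a morphism of algebras $\varrho\colon\A\to\B$ as follows. It fixes each $u_k$, and it sends a closed walk through $1$ to $\nu$ times the product of its excursions. For the trivial walk at $1$ this agrees with $n_1=\nu$.

\begin{lemma}\label{lem:descent}
There are operators $\bar\LL_f$ on $\B$ such that $\varrho\LL_f=\bar\LL_f\varrho$. The operator $\bar\LL_{23}$ preserves the total degree in $x,m_0,m_1,\dots$. With the convention $u_0=n_2$,
\[
\bar\LL_{01}=n_0\,\partial_x+\frac1\nu\,x\,\partial_x^2,\qquad
\bar\LL_{12}=\sum_{k\geq0}u_k\,\partial_{m_k}+\frac1\nu\sum_{k,l\geq0}m_{k+l}\,\partial_{m_k}\partial_{m_l}.
\]
\end{lemma}

\begin{proof}
Let $X$ be a monomial of $\A$ in which $c$ polygons pass through $1$. Then $\varrho X=\nu^c\,Y$ for a monomial $Y$ of $\B$. We must show that $\nu^{-c}\varrho\LL_fX$ depends only on $Y$, that is, not on how the excursions are arranged into polygons.

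Consider first a pair of sides that do not lie in two distinct excursions. Its removal affects at most one excursion and does not change the number of polygons through $1$. Its weight and its effect on $Y$ do not depend on the arrangement.

Consider now two distinct excursions $a$ and $a'$, and a side $e$ of $a$. Write $a=AeB$. Since $a'$ is a palindrome, its sides over the same edge of $\Gamma$ come in mirror couples. For one such couple write
\[ a'=A'eB'=\bar B'\,\bar e\,\bar A'. \]
Whichever side of the couple is glued to $e$, the excursions $a$ and $a'$ are replaced by the two walks $A\bar A'$ and $\bar BB'$. Each of these is an excursion or is trivial, and the other excursions are unchanged.

If $a$ and $a'$ lie on the same polygon, then one of the two removals is straight and creates one more polygon through $1$, and the other is twisted. Together they contribute the factor $\nu+\gamma$. If $a$ and $a'$ lie on different polygons, then both removals are of interface kind and merge two polygons through $1$. Together they contribute $2\cdot\frac12\cdot\nu^{-1}$. By \eqref{eq:nu} the two factors are equal, so $\bar\LL_f$ is well defined.

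For $f=23$ no excursion is created or destroyed. For $f=12$, the two sides of a single excursion $m_k$ give $u_k$. Two excursions $m_k$ and $m_l$ give $2\nu^{-1}m_{k+l}$, where the factor $2$ counts the choices of $e$ in $a$. The case $f=01$ is the same, with $x$ in place of $m_k$ and $n_0$ in place of $u_k$.
\end{proof}

\begin{lemma}\label{lem:commute}
The operators $\bar\LL_{01}$, $\bar\LL_{12}$ and $\bar\LL_{23}$ commute.
\end{lemma}

\begin{proof}
Each monomial of $\B$ is a scalar multiple of some $\varrho X$ in which every excursion forms a polygon by itself. Suppose that two sides over $01$, or two sides over $12$, lie on a common polygon of $X$. Then they are adjacent, so they cross no other pair. By Lemma~\ref{lem:cross}, $\LL_f\LL_{f'}X=\LL_{f'}\LL_fX$ for any two distinct edges $f,f'$ of $\Gamma$. Now apply $\varrho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:near}}
Let $N=p_1+p_2$, and let $\mu$ be the rectangle obtained by deleting the first column of $\lambda$. By Lemmas \ref{lem:descent} and \ref{lem:commute}, we can compute $\E\,T_\pi$ in two steps:
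\begin{enumerate}
\item apply $\exp(\bar\LL_{01}+\bar\LL_{12})$ to $\varrho T_\pi$, and set $x$ and all $m_k$ equal to $0$;
\item apply $\E$ to the resulting polynomial in $u_1,u_2,\dots$.
\end{enumerate}

\emph{The input.} Put $y_0=x+m_0$, and $y_k=m_k$ for $k\geq1$. The walks of $T_k$ that avoid $1$ contribute $u_k$. Those with $r\geq1$ excursions contribute $\nu k/r$ times the sum over all sequences of $r$ excursions of total length $2k$. Hence
\begin{equation}\label{eq:Tk}
\sum_{k\geq1}\varrho T_k\,\frac{z^k}k=\sum_{k\geq1}u_k\frac{z^k}k-\nu\log\Big(1-\sum_{k\geq0}y_kz^{k+1}\Big).
\end{equation}
Define a substitution $\Phi$ by
\[ \Phi(u_k)=-\nu^{k-1}\sum_{a=1}^Nw_a^k\quad(k\geq1),\qquad \Phi(y_k)=\nu^{k+1}\sum_{a=1}^Ng_aw_a^k\quad(k\geq0). \]
Comparing \eqref{eq:Tk} with \eqref{eq:tk} gives $\Phi(\varrho T_k)=-\nu^{k-1}t_k$.

\emph{The first step.} On polynomials in the $y_k$ and $u_k$ we have
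\[
\bar\LL_{01}+\bar\LL_{12}=(n_0+n_2)\,\partial_{y_0}+\sum_{k\geq1}u_k\,\partial_{y_k}+\frac1\nu\sum_{k,l\geq0}y_{k+l}\,\partial_{y_k}\partial_{y_l},
\]
and $n_0+n_2=-N/\nu$. By the chain rule, $\Phi$ turns this operator into
\[ \tau\sum_a\big(g_a\partial_{g_a}^2-\partial_{g_a}\big),\qquad \tau=\nu^{-2}. \]
The operator $\tau(g\partial_g^2-\partial_g)$ sends $g^r$ to $\tau r(r-2)g^{r-1}$. So its exponential, followed by evaluation at $g=0$, sends $1$ to $1$, sends $g$ to $-\tau$, and kills all higher powers of $g$. Thus $\Phi$ turns the first step into $\prod_a(1-\tau\partial_{g_a})$ evaluated at $g=0$.

\emph{The second step.} By Lemma~\ref{lem:heat}, (Q1) and Lemma~\ref{lem:column},
\[ \E\,u_\rho=(-1)^{\ell(\rho)}\Ch_\rho(\mu)=\E_\mu\Phi(u_\rho). \]

Putting these together and using Lemmas \ref{lem:dunkl} and \ref{lem:column}, we obtain
\begin{align*}
\hCh_\pi(\lambda)&=\nu^{|\pi|-\ell(\pi)}\,\E_\mu\Big(\prod_a(1-\tau\partial_{g_a})\,t_\pi\Big|_{g=0}\Big)\\
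&=\nu^{|\pi|-\ell(\pi)}\,\E_\mu\Big(\prod_a(1+D_a)\,\p_\pi\Big)=\Ch_\pi(\lambda).
\end{align*}
This proves the theorem. \qed

\section{Chirality: the error for $\alpha=1$}\label{sec:chiral}

In this section $\alpha=1$, so $\gamma=0$.

\begin{proposition}\label{prop:one}
Suppose that $|\pi|\leq9$, or that $\pi$ is a partition of $10$ with two parts. Then, with $c_\pi$ as in Theorem~\ref{thm:two},
\[ \hCh_\pi(\lambda)-\Ch_\pi(\lambda)=c_\pi\,n_0n_1n_2n_3\,(n_1^2-1)(n_2^2-1). \]
\end{proposition}

\subsection{Oriented walks}
Let $\vec\A$ be defined like $\A$, with generators $\langle W\rangle$ indexed by closed walks up to rotation only. Let $\vec\LL$ sum over the pairs of sides that traverse the same edge of $\Gamma$ in opposite directions, and remove them with weight $1$:
\[ \langle eA\bar eB\rangle\mapsto\langle A\rangle\langle B\rangle,\qquad \langle eA\rangle\langle\bar eB\rangle\mapsto\langle AB\rangle. \]
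Put $\vec\E=\varepsilon\circ\exp\vec\LL$ and
\[ \langle W\rangle^\pm=\tfrac12\big(\langle W\rangle\pm\langle\bar W\rangle\big). \]
Let $\iota\colon\A\to\vec\A$ be the morphism of algebras with $\iota[W]=\langle W\rangle^+$.

The set of walks in $T_k$ is closed under reversal. So formula \eqref{eq:stanley} and the proof of Lemma~\ref{lem:heat} give $\Ch_\pi(\lambda)=(-1)^{\ell(\pi)}\,\vec\E\,\iota T_\pi$.

Put $\K=\vec\LL\iota-\iota\LL$. With $d=|\pi|$, a telescoping sum gives
\begin{equation}\label{eq:telescope}
\Ch_\pi(\lambda)-\hCh_\pi(\lambda)=\frac{(-1)^{\ell(\pi)}}{d!}\sum_{r=0}^{d-1}\vec\LL^{\,d-1-r}\,\K\,\LL^rT_\pi.
\end{equation}

\begin{lemma}\label{lem:K}
On a monomial, $\K$ sums over the straight pairs of sides. For each such pair it replaces the polygon $(eA\bar eB)$ by $\langle A\rangle^-\langle B\rangle^-$, and it applies $\iota$ to the other polygons.
\end{lemma}

\begin{proof}
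Twisted pairs contribute neither to $\vec\LL$ nor, since $\gamma=0$, to $\LL$.

Take a pair of sides on two different polygons $(eA)$ and $(eB)$. Two of the four choices of orientations make these sides opposite. Their total contribution to $\vec\LL\iota$ is $\frac12\langle A\bar B\rangle^+$, which cancels the contribution to $\iota\LL$.

A straight pair contributes to $\vec\LL\iota$ the term
\[ \tfrac12\big(\langle A\rangle\langle B\rangle+\langle\bar A\rangle\langle\bar B\rangle\big)=\langle A\rangle^+\langle B\rangle^++\langle A\rangle^-\langle B\rangle^-. \]
The first summand on the right is its contribution to $\iota\LL$.
\end{proof}

\subsection{The shortest chiral walk}
A closed walk $W$ is chiral exactly when $\langle W\rangle^-\neq0$. Consider the closed walk
\[ S=(S_0,\dots,S_7)=(1,0,1,2,1,2,3,2), \]
with indices modulo $8$, and put $\xi=\langle S\rangle^-$.

\begin{lemma}\label{lem:shortest}
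The only chiral closed walks of length at most $8$ are the rotations of $S$ and of $\bar S$.
\end{lemma}

\begin{proof}
A closed walk that avoids $1$ alternates between $2$ and $3$, so it is not chiral. A closed walk through $1$ is a cyclic word in the palindromes $x,m_0,m_1,\dots$, and reversal of the walk reverses this word. If the walk has length at most $8$, the word has at most four letters. Such a cyclic word equals its reversal unless it contains three distinct letters. The three shortest excursions have lengths $2$, $2$ and $4$. This leaves only $xm_0m_1=S$ and $xm_1m_0=\bar S$.
\end{proof}

For $0\leq a\leq8$ and vertices $i,j$ of $\Gamma$, consider the closed walks $W$ of length $8$ with $W_0=i$ and $W_a=j$. By Lemma~\ref{lem:shortest}, the sum of $\langle W\rangle^-$ over them is $\omega_a(i,j)\,\xi$, where
\[ \omega_a(i,j)=\#\{t:S_t=i,\ S_{t+a}=j\}-\#\{t:S_t=j,\ S_{t+a}=i\}. \]
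The pairs $(S_t,S_{t+a})$ for $t=0,\dots,7$ are as follows:
\[
\begin{array}{ll}
a=1: & 10,\ 01,\ 12,\ 21,\ 12,\ 23,\ 32,\ 21;\\
a=2: & 11,\ 02,\ 11,\ 22,\ 13,\ 22,\ 31,\ 20;\\
a=3: & 12,\ 01,\ 12,\ 23,\ 12,\ 21,\ 30,\ 21.
\end{array}
\]
Also $\omega_0=0$ and $\omega_{8-a}=-\omega_a$. Therefore $\omega_a=0$ unless $a\in\{3,5\}$, and $\omega_3=-\omega_5=\omega$, where
\[
\omega=\begin{pmatrix}0&1&0&-1\\-1&0&1&0\\0&-1&0&1\\1&0&-1&0\end{pmatrix}.
\]
Let $H$ be the adjacency matrix of $\Gamma$. Then
\begin{equation}\label{eq:trace}
\omega H=\begin{pmatrix}1&0&0&0\\0&0&0&1\\-1&0&0&0\\0&0&0&-1\end{pmatrix},\qquad \Tr(\omega H\omega H)=2.
\end{equation}

\begin{lemma}\label{lem:variance}
We have $\vec\E\,\xi^2=-\frac12\,n_0n_1n_2n_3\,(n_1^2-1)(n_2^2-1)$.
\end{lemma}

\begin{proof}
Both sides are polynomials, so we may assume that the $n_i$ are positive integers. By Wick's formula, $\vec\E$ is then the expectation for independent standard complex Gaussian matrices $Z_0,Z_1,Z_2$ of sizes $n_1\times n_0$, $n_1\times n_2$ and $n_2\times n_3$. Closed walks are read as traces.

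Put $R=Z_1^*Z_1$ and $Q=Z_2Z_2^*$. Then
\[ \xi=\tfrac12\Tr(Z_0Z_0^*\,U),\qquad U=Z_1(RQ-QR)Z_1^*. \]
Since $\Tr U=0$, averaging $\xi^2$ over $Z_0$ gives $\frac14n_0\Tr U^2$.

Let $r_a$ be the eigenvalues of $R$. In an eigenbasis of $R$, each off-diagonal entry of $Q$ has mean square modulus $n_3$. So averaging $\Tr U^2$ over $Z_2$ gives
\[ -n_3\sum_{a,b}r_ar_b(r_a-r_b)^2=-2n_3\big(\Tr R^3\Tr R-(\Tr R^2)^2\big). \]
Finally, Wick's formula yields
\begin{align*}
\vec\E\,\Tr R^3\Tr R&=n_1n_2\,(n_1n_2+3)(n_1^2+3n_1n_2+n_2^2+1),\\
\vec\E\,(\Tr R^2)^2&=n_1^2n_2^2(n_1+n_2)^2+n_1n_2\,(4n_1^2+10n_1n_2+4n_2^2+2).
\end{align*}
The difference of these two expressions is $n_1n_2(n_1^2-1)(n_2^2-1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}
We use two consequences of Lemmas \ref{lem:K} and \ref{lem:shortest}.
\begin{itemize}
\item[(a)] A polygon with fewer than $18$ sides contributes nothing to $\K$. A polygon with $18$ sides contributes only through pairs that cut it into two walks of length $8$.
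\item[(b)] Fix the positions of a straight pair. Suppose that the walk on one side of it is summed over \emph{all} closed walks of a given length at a given vertex. Then the pair contributes nothing, because that sum is invariant under reversal.
\end{itemize}

By (b), $\K T_\pi=0$ for every $\pi$. By (a), $\K\LL^rT_\pi=0$ as soon as $2|\pi|-2r<18$. Hence \eqref{eq:telescope} vanishes if $|\pi|\leq9$.

Now let $\pi=(k,l)$ with $k+l=10$. Only the term $r=1$ survives, so
\begin{equation}\label{eq:ten}
\Ch_\pi(\lambda)-\hCh_\pi(\lambda)=\frac{8!}{10!}\;\vec\E\,\K\LL T_\pi.
\end{equation}

By (a), we need only the terms of $\LL T_\pi$ that contain a polygon with $18$ sides. If $\pi=(9,1)$, gluing the two sides of $T_1$ leaves a multiple of $T_9$, which $\K$ kills. All the other such terms come from interface pairs.

There are $2k\cdot2l$ positions for an interface pair, each with weight $\frac12$. The sum of these terms is therefore
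\[ kl\sum_{i,j}H_{ij}\,Y_{ji}. \]
Here $Y_{ji}$ is the sum of all closed walks made of a \emph{first segment} of length $2k-1$ from $j$ to $i$ and a \emph{second segment} of length $2l-1$ from $i$ to $j$. We have used $Y_{ij}=Y_{ji}$ in order to sum over ordered pairs $(i,j)$.

Apply $\K$ to $Y_{ji}$. By (b), the two removed sides must lie in different segments. Say that the first segment goes from $j$ to a vertex $u$ in $a$ steps, crosses the removed side from $u$ to $v$, and reaches $i$ in $a'$ further steps. Then $a+a'=2k-2$.

By (a), the removal produces two closed walks of length $8$. One starts at $j$ and is at $u$ after $a$ steps. The other starts at $v$ and is at $i$ after $a'$ steps. Apart from these conditions the two walks are arbitrary. Summing over them and over adjacent $u,v$, we get
\[ \K\LL T_\pi=kl\sum_{\substack{a+a'=2k-2\\ 0\leq a,a'\leq8}}\Tr(\omega_aH\omega_{a'}H)\;\xi^2. \]

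Only $a,a'\in\{3,5\}$ contribute. By \eqref{eq:trace}, the right-hand side is
\begin{itemize}
\item $48\,\xi^2$ for $\pi=(6,4)$, from $(a,a')=(5,5)$;
\item $-100\,\xi^2$ for $\pi=(5,5)$, from $(a,a')=(3,5)$ and $(5,3)$;
\item $0$ for the other partitions of $10$ with two parts.
\end{itemize}
Now \eqref{eq:ten} and Lemma~\ref{lem:variance} give $c_{(6,4)}=\frac{48}{180}=\frac4{15}$ and $c_{(5,5)}=-\frac{100}{180}=-\frac59$. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A common factor}
Define the cumulants $\hat\kappa_\pi$ from $\hCh$ in the same way as $\kappa_\pi$ is defined from $\Ch$ in (Q4). We regard both as polynomials in $n_0,\dots,n_3,\gamma$. Put
\[ F=(1-2\gamma^2)\;n_0n_1n_2n_3\,(n_1^2+\gamma n_1-1)(n_2^2+\gamma n_2-1). \]
This polynomial has degree $10$.

\begin{lemma}\label{lem:factor}
For every nonempty partition $\pi$, the polynomial $\hat\kappa_\pi-\kappa_\pi$ is divisible by $F$ and has degree at most $|\pi|-\ell(\pi)+2$.
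\end{lemma}

\begin{proof}
\emph{Degree.} By \eqref{eq:hom}, the free cumulant $R_k$ is homogeneous of degree $k$ in the $n_i$. So (Q4) gives the bound for $\kappa_\pi$.

A uniformly random order on the edges of a map induces independent uniform orders on its connected components. Hence $\mon_M$ is multiplicative over components, and $\hat\kappa_\pi$ is the sum \eqref{eq:ogs} restricted to connected maps. By (Q2), each of its terms has degree at most
\[ |\V(M)|+2-\chi(M)=|\pi|-\ell(\pi)+2. \]

\emph{Divisibility.} The difference $\hat\kappa_\pi-\kappa_\pi$ vanishes at every point \eqref{eq:n} where \eqref{eq:question} holds for all partitions. This covers the following points.
\begin{itemize}
\item Those with $\gamma=\pm1/\sqrt2$, that is, $\alpha\in\{\frac12,2\}$, by (Q1).
\item Those with some $n_i=0$, where $\lambda$ is a rectangle, by (Q1).
\item Those with $q_2=1$, that is, $n_1=\sqrt\alpha$, by Theorem~\ref{thm:near}.
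\item Those with $p_1=1$, that is, $n_2=-1/\sqrt\alpha$, by Theorem~\ref{thm:near}.
\end{itemize}
In each case, once $\alpha$ is fixed, the remaining $n_i$ range over a product of infinite sets. In the last three cases $\alpha>0$ is arbitrary.

The polynomial $n^2+\gamma n-1$ is irreducible, since it is linear in $\gamma$ with coprime coefficients. It vanishes at $n=\sqrt\alpha$ and at $n=-1/\sqrt\alpha$. So the points listed above are Zariski dense in each irreducible component of the hypersurface $F=0$. Since $F$ has no repeated factor, it divides $\hat\kappa_\pi-\kappa_\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
By Lemma~\ref{lem:factor}, the difference $\hat\kappa_\pi-\kappa_\pi$ is zero if $|\pi|-\ell(\pi)\leq7$. It is a constant multiple of $F$ if $|\pi|-\ell(\pi)=8$.

Among the partitions with $|\pi|\leq9$, only $\pi=(9)$ falls in the second case. For it the constant is zero, as we see by setting $\gamma=0$ and using Proposition~\ref{prop:one}. So all cumulants of size at most $9$ agree, and \eqref{eq:question} holds whenever $|\pi|\leq9$.

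For $|\pi|=10$ it follows that $\hCh_\pi-\Ch_\pi=\hat\kappa_\pi-\kappa_\pi$. This is zero if $\ell(\pi)\geq3$. If $\ell(\pi)=2$, it is a constant multiple of $F$, and Proposition~\ref{prop:one} shows that the constant is $c_\pi$.

It remains to substitute \eqref{eq:n}:
\begin{align*}
n_0n_1n_2n_3&=p_1p_2q_2(q_1-q_2),\\
n_1^2+\gamma n_1-1&=(q_2-1)(1+\alpha q_2),\\
n_2^2+\gamma n_2-1&=(p_1-1)(1+p_1/\alpha).
\end{align*}
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The conditions are sufficient by (Q1) and Theorem~\ref{thm:near}.

Conversely, suppose that $\alpha\notin\{2,\frac12\}$, so that $2\gamma^2\neq1$, and that $\lambda$ is not a near-rectangle. Then $\lambda$ has at least two distinct row lengths.

If it has exactly two, then $\lambda=(q_1^{p_1},q_2^{p_2})$ with $q_1>q_2\geq2$, $p_1\geq2$ and $p_2\geq1$. Every factor in Theorem~\ref{thm:two} is then nonzero for $\pi=(5,5)$, so \eqref{eq:question} fails.

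If it has at least three, write $\lambda=(q_1^{p_1},q_2^{p_2},\dots)$ with $q_1>q_2>\dots>0$ and all $p_i>0$. The sum in (Q3) is nonempty and all its terms are negative. So \eqref{eq:question} fails for $\pi=(9)$. \qed

\begin{thebibliography}{DFŚ14}

\bibitem[BD23]{BD23} H.~Ben Dali and M.~Dołęga, \emph{Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture}, arXiv:2305.07966.

\bibitem[BF98]{BF98} T.~H. Baker and P.~J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. \textbf{95} (1998), 1--50.

\bibitem[CD22]{CD22} G.~Chapuy and M.~Dołęga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022), 108645.

\bibitem[CŚ17]{CS17} A.~Czyżewska-Jankowska and P.~Śniady, \emph{Bijection between oriented maps and weighted non-oriented maps}, Electron. J. Combin. \textbf{24} (2017); arXiv:1611.02012.

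\bibitem[DFŚ14]{DFS14} M.~Dołęga, V.~Féray and P.~Śniady, \emph{Jack polynomials and orientability generating series of maps}, Sém. Lothar. Combin. \textbf{70} (2014), Art.~B70j; arXiv:1301.6531.

\bibitem[Dun91]{Dun91} C.~F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. \textbf{43} (1991), 1213--1227.

\bibitem[Fér10]{Fer10} V.~Féray, \emph{Stanley's formula for characters of the symmetric group}, Ann. Comb. \textbf{13} (2010), 453--461.

\bibitem[FR05]{FR05} P.~J. Forrester and E.~M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005), 1--61.

\bibitem[FŚ11a]{FS11a} V.~Féray and P.~Śniady, \emph{Asymptotics of characters of symmetric groups related to Stanley character formula}, Ann. of Math. \textbf{173} (2011), 887--906.

\bibitem[FŚ11b]{FS11b} V.~Féray and P.~Śniady, \emph{Zonal polynomials via Stanley's coordinates and free cumulants}, J. Algebra \textbf{334} (2011), 338--373.

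\bibitem[GJ96]{GJ96} I.~P. Goulden and D.~M. Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. \textbf{348} (1996), 873--892.

\bibitem[Han88]{Han88} P.~Hanlon, \emph{Jack symmetric functions and some combinatorial properties of Young symmetrizers}, J. Combin. Theory Ser.~A \textbf{47} (1988), 37--70.

\bibitem[LaC09]{LaC09} M.~A. La Croix, \emph{The combinatorics of the Jack parameter and the genus series for topological maps}, Ph.D. thesis, University of Waterloo, 2009.

\bibitem[Las08]{Las08} M.~Lassalle, \emph{A positivity conjecture for Jack polynomials}, Math. Res. Lett. \textbf{15} (2008), 661--681.

\bibitem[Las09]{Las09} M.~Lassalle, \emph{Jack polynomials and free cumulants}, Adv. Math. \textbf{222} (2009), 2227--2269.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

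\bibitem[Moz26]{Moz26} S.~Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem[OO97]{OO97} A.~Okounkov and G.~Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. \textbf{4} (1997), 69--78.

\bibitem[Śni19]{Sni19} P.~Śniady, \emph{Asymptotics of Jack characters}, J. Combin. Theory Ser.~A \textbf{166} (2019), 91--143; see also arXiv:1603.04268.

\bibitem[Thi26]{Thi26} J.-Y. Thibon, \emph{An operator $b$-positivity conjecture for Jack characters}, arXiv:2611.26439.

\end{thebibliography}

\end{document}
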